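\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\E}{\mathbb{E}}

\title{Unsatisfiable CNF Formulas need a Variable\\ with many Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A variable that occurs $s$ times positively and $t$ times negatively
  in a CNF formula causes $st$ conflicts. By the Lov\'asz Local Lemma,
  some variable of an unsatisfiable $k$-CNF formula causes
  $\Omega(2^k/k)$ conflicts. Scheder and Zumstein asked in 2008 whether
  the base $2$ can be increased. We show that it can: for large $k$,
  some variable causes more than $2.02^k$ conflicts. We also construct
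  unsatisfiable formulas in which no variable causes more than $2.21^k$
  conflicts, where the previous bound was $O(3.01^k)$. Finally, we
  determine the tradeoff between positive and negative occurrences: for
  all $s \geq t \geq 2$, we find asymptotically the largest $k$ for which
  an unsatisfiable $k$-CNF formula with at most $s$ positive and $t$
  negative occurrences per variable exists.
\end{abstract}

\section{Introduction}

A {\em literal} is a boolean variable $x$ or its negation $\bar{x}$. A
{\em clause} is a set of literals over distinct variables, and a {\em
  CNF formula} is a finite set of clauses. It is a $k$-CNF formula if
all its clauses have size exactly $k$. A truth assignment {\em violates}
a clause if it makes all its literals false, and it {\em satisfies} a
formula if it violates none of its clauses. We write $\occ(u)$ for the
number of clauses containing the literal $u$. All logarithms are binary.

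A clause containing $x$ and a clause containing $\bar{x}$ form a {\em
  conflict}, so the variable $x$ causes $\occ(x)\cdot\occ(\bar{x})$
conflicts. How many conflicts must a single variable cause before a
$k$-CNF formula can be unsatisfiable? The Lov\'asz Local Lemma provides
a variable with $\Omega(2^k/k)$ occurrences. If about half of them were
negative, this variable would cause nearly $4^k$ conflicts. But it may
have just one negative occurrence, and so the argument gives only
$\Omega(2^k/k)$ conflicts.

Scheder and Zumstein~\cite{SZ} constructed unsatisfiable $k$-CNF formulas
in which every variable causes $O(3.01^k)$ conflicts. They asked whether
there is an $a>2$ such that some variable always causes $a^k$ conflicts,
and expected a positive answer. To our knowledge, neither bound has been
improved since. We answer their question and narrow the range for the
base from $[2,\,3.01]$ to $[2.02,\,2.21]$. Its exact value remains open.

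\begin{theorem}\label{main}
  Let $k$ be sufficiently large. Every unsatisfiable $k$-CNF formula has
  a variable $x$ with $\occ(x)\cdot\occ(\bar{x}) > 2.02^k$. There are
  unsatisfiable $k$-CNF formulas with $\occ(x)\cdot\occ(\bar{x}) \leq
  2.21^k$ for all $x$.
\end{theorem}

For the lower bound we apply the Local Lemma in two rounds, and the
biases of the second round depend on the outcome of the first. The upper
bound comes from a recursive construction. The same kind of recursion
solves the problem in which $\occ(x)$ and $\occ(\bar{x})$ are bounded
separately. There our upper and lower bounds match
(Theorems~\ref{threshold} and~\ref{finite}).

\subsection*{Related Work}

Let $f(k)$ be the largest number such that all $k$-CNF formulas with at
most $f(k)$ occurrences per variable are satisfiable. This function goes
back to Tovey~\cite{Tovey} and to Kratochv\'il, Savick\'y and
Tuza~\cite{KST}, who derived $f(k) \geq \lfloor 2^k/(ek) \rfloor$ from
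the Local Lemma~\cite{EL}. Gebauer~\cite{Gebauer} found the order of
magnitude of $f(k)$ by means of formulas built from trees, and Gebauer,
Szab\'o and Tardos~\cite{GST} proved $f(k) = (2/e+o(1))2^k/k$. Thus the
Local Lemma is asymptotically tight when the two signs are counted
together.

Much less was known when they are counted separately. Scheder and
Zumstein~\cite{SZ} gave exponentially distant bounds, which we recall in
Section~\ref{attempt}. Zhang, Peitl and Szeider~\cite{ZPS} studied small
$k$. They also showed that for $k \geq 3$, satisfiability under given
bounds on $\occ(x)$ and $\occ(\bar{x})$ is NP-hard as soon as one
unsatisfiable formula obeys these bounds. Theorem~\ref{threshold}
therefore locates this jump in complexity. For the total number of
conflicts in a formula, see~\cite{SZsat,SZ,Scheder}.

Several of our tools are borrowed. Deleting literals before applying the
Local Lemma is an idea of Scheder and Zumstein. Our building block,
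Lemma~\ref{cover}, is Erd\H{o}s' random construction~\cite{Erdos}, in the
biased form used in~\cite{SZ}. The Local Lemma for sums,
Lemma~\ref{sums}, is essentially due to Harris and Srinivasan~\cite{HS}.
Fixing the variables in several rounds is a familiar technique, see for
example Beck~\cite{Beck}.

\section{A First Attempt}\label{attempt}

Set the variables independently at random. If a literal or a clause is
false with probability $2^{-z}$, we say that its {\em cost} is $z$. The
cost of a clause is the sum of the costs of its literals. If a literal
has cost $z$, its negation has cost
$$
z^* := -\log(1-2^{-z}) \ .
$$
Roughly speaking, the Local Lemma can handle a literal with $2^c$
occurrences if the clauses containing it have cost at least $c$. When a
clause is too cheap for its frequent literals, we can delete them and try
to satisfy the rest. As in~\cite{SZ}, the result is called a {\em
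  truncation}.

Let $s \geq t$. A {\em $(k,s,t)$-formula} is a $k$-CNF formula with
$\occ(x) \leq s$ and $\occ(\bar{x}) \leq t$ for all $x$. Give all
positive literals the same cost $z \geq 1$. A clause with at least $(\log
t)/z^*$ negative literals can be truncated to these. Every other clause
has cost at least $\log s$, provided that $k \geq (\log t)/z^* +
\log(s/t)/z$. This suggests defining, for $s \geq t > 1$,
$$
\Phi(s,t) := \min_{z \geq 1} \left( \frac{\log t}{z^*} +
  \frac{\log (s/t)}{z} \right) \ .
$$
Let $K(s,t)$ be the largest $k$ for which an unsatisfiable
$(k,s,t)$-formula exists.

\begin{quotation}
  {\em Question:} Is truncation optimal, that is, is $K(s,t)$ close to
  $\Phi(s,t)$?
\end{quotation}

The answer is yes, over the whole range of the parameters.

\begin{theorem}\label{threshold}
  As $s \to \infty$, we have $K(s,t) = (1+o(1))\,\Phi(s,t)$ uniformly
  for $2 \leq t \leq s$. Moreover, the relative error is $O(\log\log s /
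  \log t)$.
\end{theorem}

This follows from a statement that loses only polynomial factors in the
numbers of occurrences.

\begin{theorem}\label{finite}
  Let $k \geq 2$ and $s \geq t \geq 2$.
  \begin{itemize}
  \item[(i)] If $k \geq \Phi(24ks,24kt)+1$, then every $(k,s,t)$-formula
    is satisfiable.
  \item[(ii)] If $k \leq \Phi(s,t)$, then there is an unsatisfiable
    $(k,\,72k^9s,\,6k^3t)$-formula.
  \end{itemize}
\end{theorem}

Part (i) carries out an optimization suggested in~\cite{SZ}. The new
point is (ii). Since $\Phi(b^k,a^k) = k\,\Phi(b,a)$, the threshold for
$(k,b^k,a^k)$-formulas is exactly the curve $\Phi(b,a)=1$. For $1 < a <
\sqrt{2}$, it was shown in~\cite{SZ} that the critical $b$ lies between
$a^2/\sqrt{a^2-1}$ and $a/(a-1)$. For $a=1.1$ these bounds are about
$2.64$ and $11$, while the true value is about $2.80$.

We have $1/z+1/z^* \geq 2$ for all $z$ (Lemma~\ref{calculus} below),
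whence $\Phi(2^k,2^{k/2})=k$. So, up to polynomial factors, $2^k$
positive and only $2^{k/2}$ negative occurrences already allow
unsatisfiability.

It is now tempting to prove Theorem~\ref{main} by choosing the bias of
each variable as a function of its two numbers of occurrences. The
following sketch, which is not used later, indicates why this fails.
Suppose $\occ(x)\cdot\occ(\bar{x}) = 2^m$ for all $x$, and let $z(c)$ be
the cost of a literal with $2^c$ occurrences. Then $z(m-c)=z(c)^*$.
Consider a clause in which, for each $c \in [0,m]$, the literals with at
most $2^c$ occurrences have total cost slightly below $c$. Every
truncation of it is too cheap. Yet its size is about
$$
\int_0^m \frac{dc}{z(c)} = \int_0^{m/2} \left(\frac{1}{z(c)} +
  \frac{1}{z(c)^*}\right) dc \geq m \ .
$$
Such clauses are therefore possible as soon as $m$ exceeds $k$, and no
choice of $z(\cdot)$ takes us beyond the base $2$. We will let the bias
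of a variable depend on the {\em values} of other variables instead.

\section{Proofs}

We start with the version of the Local Lemma that we need. Statements of
this kind follow from partial resampling~\cite{HS}, and nearly the same
formulation appears in~\cite[Lemma~3.5]{LA}. We include the short proof.

\begin{lemma}[Local Lemma for sums]\label{sums}
  Let $(Y_i)_{i \in I}$ be finitely many nonnegative random variables,
  called terms. Each is a function of a given set of at most $r$ out of
  finitely many independent random bits. Let $I$ be partitioned into
  groups. Suppose that
  \begin{itemize}
  \item[(a)] in every group, the expectations $\E Y_i$ sum to at most
    $\frac18$, and
  \item[(b)] for every bit, the expectations of the terms using it sum
    to at most $\frac{1}{8r}$.
  \end{itemize}
  Then there is an outcome for which the terms of every group sum to
  less than $1$.
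\end{lemma}

\begin{proof}
  Write $y_+ = \max\{y,0\}$. For $S \subseteq I$, let
  $$
  Z(S) := \E \prod_{\text{groups } J} \Big(1 - \sum_{j \in J \cap S}
  Y_j\Big)_+ \ .
  $$
  We show by induction on $|S|$ that $Z(S) \geq (1-2\,\E Y_i)\, Z(S
  \setminus \{i\})$ for all $i \in S$. Since $Z(\emptyset)=1$, this gives
  $Z(I)>0$ and proves the lemma.

  Let $S'$ arise from $S \setminus \{i\}$ by removing all terms that
  share a group or a bit with $Y_i$. The removed terms have total
  expectation at most $\frac14$, so $Z(S \setminus \{i\}) \geq \frac12
  Z(S')$ by induction. Including $Y_i$ lowers the factor of its group by
  at most $Y_i$. The product of the other factors is at most the product
  defining $Z(S')$, which is independent of $Y_i$. Hence $Z(S) \geq Z(S
  \setminus \{i\}) - \E Y_i \cdot Z(S')$, and the claim follows.
\end{proof}

Taking one indicator per clause, each in its own group, we recover the
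usual criterion.

\begin{corollary}\label{lll}
  Let all clauses of $F$ have between $1$ and $k$ literals, and set the
  variables independently at random. Suppose that for every variable $x$,
  the violation probabilities of the clauses containing $x$ or $\bar{x}$
  sum to at most $\frac{1}{8k}$. Then $F$ is satisfiable.
\end{corollary}

In our constructions, a {\em block} is a set of $n := 2k^3$ variables.
For a set $B$ of variables, let $\bar{B} := \{\bar{x} \mid x \in B\}$.

\begin{lemma}\label{cover}
  Let $V$ be a block, $\frac{1}{2k} \leq w \leq 1$, and $0 \leq j \leq
  k$. There is a family $\mathcal{T}(V,w,j)$ of at most $3nw^{-j}$
  subsets of $V$ of size $j$ such that every subset of $V$ of size at
  least $wn$ contains one of them.
\end{lemma}

\begin{proof}
  A fixed set of size $m \geq wn \geq k^2$ contains a uniformly random
  $j$-set with probability at least $w^j\prod_{i<j}(1-i/m) \geq w^j/2$.
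  Sample $\lceil 2nw^{-j} \rceil$ such $j$-sets independently. The fixed
  set contains none of them with probability at most $e^{-n}$, and there
  are at most $2^n$ sets to consider.
\end{proof}

\begin{definition}
  A {\em $w$-guard} for a block $V$ is a $k$-CNF formula in which the
  variables of $V$ occur only positively, and whose satisfying
  assignments all set fewer than $wn$ variables of $V$ to {\em
    \texttt{false}}. Its other variables are called {\em private}.
\end{definition}

For example, $\mathcal{T}(V,w,k)$ is a $w$-guard. Each time we attach a
guard to a block, we use new private variables. A guard uses no negative
occurrences of $V$ and forces many variables of $V$ to be \texttt{true}.
This makes the negative literals of $V$ useful for building a stronger
guard.

\subsection{Proof of Theorems~\ref{threshold} and~\ref{finite}}

\begin{proof}[Proof of Theorem~\ref{finite}]
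  (i) Let $z$ attain the minimum in $\Phi(24ks,24kt)$, and give every
  positive literal cost $z$. Put $j := \lceil \log(24kt)/z^* \rceil$, so
  that $k-j \geq \log(s/t)/z$. Truncate every clause with at least $j$
  negative literals to $j$ of these. Its cost is then at least
  $\log(24kt)$. Since $z \geq z^*$, every other clause has cost at least
  $jz^*+(k-j)z \geq \log(24ks)$. A variable lies in at most $t$ clauses
  of the first kind and at most $2s$ of the second. As $\frac{t}{24kt} +
  \frac{2s}{24ks} = \frac{1}{8k}$, Corollary~\ref{lll} applies.

  (ii) For $m = n/2, n/2-1, \dots, k^2$, we construct an
  $\frac{m}{n}$-guard that is a $(k,9n^3s,3nt)$-formula. For $m=n/2$ we
  take $\mathcal{T}(V,\frac12,k)$. It has at most $3ns$ clauses, because
  $k \leq \Phi(s,t) \leq \log s$.

  Now let $m<n/2$, and suppose the guard for $m+1$ is available. Put $z
  := \log(n/m)$ and $j := \min\{k, \lfloor (\log t)/z^* \rfloor\}$. From
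  $k \leq \Phi(s,t)$ we get $k-j \leq \log(s/t)/z+1$. Hence the family
  $\mathcal{A} := \mathcal{T}(V,2^{-z},k-j)$ has at most $3n2^z s/t \leq
  3n^2s/t$ members. For every $A \in \mathcal{A}$, take a new block $V_A$,
  attach an $\frac{m+1}{n}$-guard to it, and add the clauses
  $$
  A \cup \bar{B} \qquad \text{for all } B \in
  \mathcal{T}(V_A,2^{-z^*},j) \ .
  $$
  For each $A$, these are at most $3n2^{jz^*} \leq 3nt$ clauses. So a
  variable of $V$ occurs at most $9n^3s$ times. A variable of $V_A$
  occurs at most $3nt$ times negatively, and its positive occurrences
  all lie in the attached guard. Thus all occurrence bounds hold.

  Suppose an assignment satisfies the attached guards and sets at least
  $m$ variables of $V$ to \texttt{false}. Then some $A \in \mathcal{A}$
  is entirely \texttt{false}. At least $n-m = 2^{-z^*}n$ variables of
  $V_A$ are \texttt{true}, so some $B$ is entirely \texttt{true}, and $A
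  \cup \bar{B}$ is violated. We have built an $\frac{m}{n}$-guard.

  For $m=k^2$ we have $2^{-kz^*} = (1-\frac{1}{2k})^k \geq \frac12 \geq
  \frac1t$, and therefore $j=k$. This guard contains no variable of $V$,
  so it is unsatisfiable. Finally, $9n^3=72k^9$ and $3n=6k^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
  The definition of $\Phi$ gives $\log t \leq \Phi(s,t) \leq \log s$ and
  \begin{equation}\label{scaling}
    \Phi(Qs,Qt) \leq \Big(1+\frac{\log Q}{\log t}\Big)\Phi(s,t)
    \qquad \text{for } Q \geq 1 \ .
  \end{equation}
  By Theorem~\ref{finite}(i), the number $k=K(s,t)$ satisfies $k <
  \Phi(24ks,24kt)+1 \leq \log(24ks)+1$. Hence $k=O(\log s)$, and
  (\ref{scaling}) yields $k \leq (1+O(\log\log s/\log t))\Phi(s,t)$.

  For the other direction, let $Q := 72(\log s)^9$. If $t<2Q$, the bound
  on the relative error holds trivially. Otherwise,
  Theorem~\ref{finite}(ii) and (\ref{scaling}) give
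  $$
  K(s,t) \geq \lfloor \Phi(s/Q,t/Q) \rfloor \geq
  \Big(1-\frac{\log Q}{\log t}\Big)\Phi(s,t)-1 \ .
  $$
  This proves the second statement. It also proves the first for $t \geq
  t_0 := 2^{(\log\log s)^2}$.

  Let $2 \leq t \leq t_0$ and $L := \log s/\log\log s$. We have $2^{-z}
  \leq z^* \leq 2\cdot 2^{-z}$ for $z \geq 1$. The choice $2^{-z} =
  (\log\log s)^4/\log s$ shows $\Phi(s,t) \leq (1+o(1))L$. Conversely, if
  $z \geq \log\log s$, then the first summand in the definition of $\Phi$
  is at least $\frac12\log s$, and otherwise the second is at least
  $(1-o(1))L$. Thus $\Phi(s,t)=(1+o(1))L$, and $K(s,t) \leq K(s,t_0) \leq
  (1+o(1))L$.

  For the matching lower bound we use formulas with one negative
  occurrence per variable, as in~\cite{SZsat}. Start by processing the
  empty clause. To process a clause $C$ with $|C|<k$, take a set $B$ of
  $k-|C|$ new variables, output $C \cup \bar{B}$, and process $C \cup
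  \{y\}$ for each $y \in B$. If $|C|=k$, output $C$. An assignment
  violating $C$ violates $C \cup \bar{B}$ or some $C \cup \{y\}$, so the
  resulting formula is unsatisfiable. It has at most $e \cdot k!$
  clauses. Hence $K(s,t) \geq K(s,1) \geq (1-o(1))L$.
\end{proof}

\subsection{Proof of the Main Theorem}

Define $\psi(z) := 1$ for $0 \leq z \leq 1$ and $\psi(z) := 1/z^*$ for $z
\geq 1$. This function is nondecreasing. The next lemma is pure calculus,
and its proof is in the appendix.

\begin{lemma}\label{calculus}
  (i) For all $z>0$ we have $1/z+1/z^* \geq 2$. (ii) There is a constant
  $c > 2/\log 2.21$ such that $1+\int_0^Z \psi(z)\,dz \geq cZ$ for all $Z
  \geq 0$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
  Fix $\alpha < \log 2.21$ with $c\alpha>2$. Then fix integers $N$ and
  $M$ so large that $\delta := \frac{\alpha}{2N}$ and $\eta := \frac1M$
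  satisfy $c(N-1)\delta \geq 1+2\eta$. Let $R := (3n)^{N+1}$, a
  polynomial in $k$. Call a variable {\em light} if
  $\occ(x)\cdot\occ(\bar{x}) \leq R^2 2^{\alpha k}$. For large $k$, this
  bound is below $2.21^k$. For $g \in \{\eta,2\eta,\dots,1\}$, consider
  the following statement.
  \begin{quotation}
    \noindent $P(g)$: For each $y \in \{\delta,2\delta,\dots,
    (N-1)\delta\}$ there is a $2^{-y/g}$-guard in which all private
    variables are light and every variable of the guarded block occurs at
    most $R\,2^{(\alpha/2+y)k}$ times.
  \end{quotation}
  We will apply Lemma~\ref{cover} only to finitely many values of $w$,
  which do not depend on $k$. So $w \geq \frac{1}{2k}$ for large $k$. The
  guards $\mathcal{T}(V,2^{-y},k)$ show that $P(1)$ holds.

  Assume $P(g)$. We describe how to extend a family of clauses in steps
  $i=0,\dots,N-1$. In step $i$, every current clause $C$ is replaced as
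  follows, using new variables for each $C$.
  \begin{itemize}
  \item[(a)] If $i\delta \leq g$, take $\lfloor \delta k \rfloor$ new
    variables. Replace $C$ by its $2^{\lfloor \delta k \rfloor}$
    extensions by all sign patterns on these variables.
  \item[(b)] If $i\delta > g$, let $z := i\delta/g$. Take a new block
    $V_C$ and attach the $2^{-z}$-guard given by $P(g)$ for $y=i\delta$.
    Replace $C$ by the clauses $C \cup \bar{B}$ with $B \in
    \mathcal{T}(V_C,2^{-z^*},j)$, where $j := \min\{k,\lfloor \delta
    k/z^* \rfloor\}$.
  \end{itemize}
  In both cases, an assignment that satisfies the attached guards and
  violates $C$ also violates one of the clauses replacing $C$.

  Each step replaces a clause by at most $3n2^{\delta k}$ clauses. Hence
  a variable introduced in step $i$ lies in at most
  $R\,2^{(\alpha/2-i\delta)k}$ final clauses. In case (a) it has no other
  occurrences. In case (b) these occurrences are negative, and it has at
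  most $R\,2^{(\alpha/2+i\delta)k}$ positive ones in its guard. So all
  new variables are light.

  Step $i$ adds $\min\{k,\lfloor \delta k\, \psi(i\delta/g) \rfloor\}$
  literals to a clause. With $Z := (N-1)\delta/g$, monotonicity of $\psi$
  and Lemma~\ref{calculus} give
  $$
  \sum_{i=0}^{N-1} \delta\,\psi(i\delta/g) \geq g\int_0^Z \psi(z)\,dz
  \geq g(cZ-1) \geq 1+2\eta-g \ .
  $$
  Thus, if the initial clauses have $\lfloor (g-\eta)k \rfloor$ literals,
  then the final clauses have at least $\min\{k,(1+\eta)k-N-1\} = k$
  literals. Truncate them to size exactly $k$. A violated clause stays
  violated, and no literal gains occurrences.

  If $g>\eta$, apply this procedure to the family
  $\mathcal{T}(V,2^{-y/(g-\eta)},\lfloor (g-\eta)k \rfloor)$, which has
  at most $3n2^{yk}$ members. The final clauses, together with the
  attached guards, form a $2^{-y/(g-\eta)}$-guard for $V$. Each variable
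  of $V$ occurs in it at most $R\,2^{(\alpha/2+y)k}$ times. This proves
  $P(g-\eta)$, and by induction we reach $P(\eta)$. Now apply the
  procedure with $g=\eta$ to the empty clause. The result is an
  unsatisfiable $k$-CNF formula all of whose variables are light.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
  Put
  $$
  \mu := \frac{k}{3}\log 2.02 \ , \qquad \lambda := 0.56\,\mu \ .
  $$
  Let $F$ be a $k$-CNF formula with $\occ(x)\cdot\occ(\bar{x}) \leq
  2^{3\mu}$ for all $x$. We show that $F$ is satisfiable. By repeatedly
  deleting the clauses that contain a literal whose negation does not
  occur, and then switching signs, we may assume $1 \leq \occ(\bar{x})
  \leq \occ(x)$ for all $x$.

  Call a variable $x$ and its two literals {\em early} if $\occ(\bar{x})
  \leq 2^\lambda$, and {\em late} otherwise. A late variable is {\em
    flexible} if $\occ(\bar{x}) \leq 2^\mu$. Every literal has at most
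  $2^{3\mu}$ occurrences, and a late literal has at most
  $2^{3\mu-\lambda}$. A late literal with more than $2^{2\mu}$
  occurrences is the positive literal of a flexible variable.

  \medskip\noindent{\em The first round.} Set each early variable
  independently to \texttt{true} with probability $\frac{9}{16}$. For a
  clause $C$, let $a(C)$ be the total cost of its positive early
  literals, and $b(C)$ that of its negative early literals. We say that
  $C$ {\em survives} if all its early literals are false. Define
  \begin{align*}
    W(C) &:= 2^{a(C)+b(C)} \cdot \mathbf{1}[C \text{ survives}] \ ,\\
    W^-(C) &:= 2^{b(C)} \cdot \mathbf{1}[\text{all negative early
      literals of } C \text{ are false}] \ .
  \end{align*}
  Both have expectation $1$. A flexible variable $x$ is {\em alarmed} if
  \begin{equation}\label{alarm}
    \sum_{D \ni x} \min\{W(D),\,2^{3\lambda}\} > 2^{2\mu+\lambda} \ .
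  \end{equation}
  If $C$ contains the negative literal of some alarmed variable, let
  $$
  \kappa(C) := \max\{\log \occ(\bar{x}) \mid \bar{x} \in C,\ x
  \text{ alarmed}\} \ , \qquad g(C) := \kappa(C)-\mu+\lambda \ .
  $$
  Otherwise let $\kappa(C) := \lambda$ and $g(C) := 0$. In either case,
  $\lambda \leq \kappa(C) \leq \mu$ and $0 \leq g(C) \leq \lambda$. The
  key point of the next lemma is (\ref{third}). It says that clauses
  containing the negative literal of an alarmed variable are rarer by a
  factor $2^{g(C)}$.

  \begin{lemma}\label{round}
    There is an outcome of the first round such that the following holds
    for every literal $u$, where the sums range over the surviving
    clauses $C \ni u$:
    \begin{align}
      \sum 2^{b(C)} &\leq k^4 \max\{\occ(u),2^\lambda\} \ ,
      \label{first}\\
      \sum 2^{a(C)+b(C)} &\leq k^4\, 2^{3\mu} \ , \label{second}\\
      \sum 2^{b(C)+g(C)} &\leq 3k^4 \max\{\occ(u),2^{2\mu}\} \ .
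      \label{third}
    \end{align}
  \end{lemma}

  \begin{proof}
    We apply Lemma~\ref{sums} with $r=2k$ and three groups for each
    literal $u$. The first two groups consist of the terms
    $$
    \frac{W^-(C)}{k^4\max\{\occ(u),2^\lambda\}} \qquad \text{and} \qquad
    \frac{W(C)}{k^4\,2^{3\mu}} \ ,
    $$
    respectively, for all $C \ni u$. The third group has a term
    $$
    \frac{W^-(C)\,W(D)\,\occ(\bar{x})}
    {k^4\,2^{3\mu}\max\{\occ(u),2^{2\mu}\}}
    $$
    for every triple $(C,x,D)$ such that $u \in C$, the variable $x$ is
    flexible, $\bar{x} \in C$, $x \in D$, and $C$ and $D$ have no
    negative early literal in common. For such a triple, $\E[W^-(C)W(D)]
    \leq 1$. Indeed, either the two factors use disjoint sets of
    variables, or some early variable is negative in $C$ and positive in
    $D$, in which case the product is $0$.

    The first two groups have total expectation at most $k^{-4}$ each.
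    For the third, there are $\occ(u)$ choices for $C$, at most $k$ for
    $x$, and $\occ(x)$ for $D$. Since $\occ(x)\cdot\occ(\bar{x}) \leq
    2^{3\mu}$, its total expectation is at most $k^{-3}$. This verifies
    condition (a).

    For condition (b), fix an early variable $y$. It lies in at most
    $2^\lambda$ clauses negatively and in at most $2\cdot 2^{3\mu}$
    clauses altogether, and each clause $C$ gives $k$ choices for $u$. So
    the terms from first and second groups that use $y$ contribute at
    most $k^{-3}$ and $2k^{-3}$. A term from a third group uses $y$ only
    if $\bar{y} \in C$ or $y$ occurs in $D$. Choosing $C,u,x,D$ in this
    order, we see that the terms with $\bar{y} \in C$ contribute at most
    $$
    \frac{2^\lambda \cdot k \cdot k \cdot 2^{3\mu}}{k^4\,2^{5\mu}}
    \leq k^{-2} \ .
    $$
    For the others, choose $D,x,C,u$ in this order and use
    $\occ(\bar{x}) \leq 2^\mu$ twice, once for the number of clauses $C$
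    and once in the numerator of the term. They contribute at most
    $$
    \frac{2\cdot 2^{3\mu} \cdot k \cdot 2^\mu \cdot k \cdot
      2^\mu}{k^4\,2^{5\mu}} = 2k^{-2} \ .
    $$
    The total is below $\frac{1}{16k}$ for large $k$. Hence there is an
    outcome in which every group sums to less than $1$. This gives
    (\ref{first}) and (\ref{second}).

    To prove (\ref{third}), let $C \ni u$ be a surviving clause, and
    suppose that $\kappa(C)$ is attained by an alarmed variable $x$. At
    most $k2^\lambda$ clauses $D$ share a negative early literal with
    $C$. Their contribution to (\ref{alarm}) is at most $k2^{4\lambda}$,
    which is less than $\frac12 2^{2\mu+\lambda}$ because $3\lambda =
    1.68\mu$. So the remaining clauses $D \ni x$ have $\sum W(D) \geq
    \frac12 2^{2\mu+\lambda}$, and for these clauses
    $$
    \sum_D \frac{W^-(C)\,W(D)\,\occ(\bar{x})}{2^{3\mu}} \geq
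    \frac12\, 2^{b(C)+\kappa(C)-\mu+\lambda} = \frac12\, 2^{b(C)+g(C)} \ .
    $$
    By the bound on the third group, such clauses $C$ contribute at most
    $2k^4\max\{\occ(u),2^{2\mu}\}$ to (\ref{third}). All other clauses
    have $g(C)=0$ and are covered by (\ref{first}).
  \end{proof}

  Fix this outcome. Let $C$ be a surviving clause. Apply (\ref{first}) to
  a negative early literal of $C$, if there is one, and (\ref{second}) to
  any literal of $C$. We obtain
  \begin{equation}\label{single}
    b(C) \leq \lambda+4\log k \ , \qquad a(C)+b(C) \leq 3\mu+4\log k \ .
  \end{equation}

  \medskip\noindent{\em The second round.} Set the late variables
  independently. An alarmed variable is \texttt{true} with probability
  $\frac{9}{16}$, and any other late variable with probability $\frac12$.
  Each surviving clause $C$ has three truncations $C_1 \subseteq C_2
  \subseteq C_3$:
  \begin{itemize}
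  \item $C_1$ consists of the negative literals of alarmed variables in
    $C$,
  \item $C_2$ consists of all late literals of $C$ except the positive
    literals of alarmed variables,
  \item $C_3$ consists of all late literals of $C$.
  \end{itemize}
  Let $c_i$ be the cost of $C_i$. From here on we omit the argument $C$
  from $a,b,g,\kappa$ and from the quantities
  $$
  n_1 := \kappa \ , \qquad
  n_2 := \max\{2\mu-g,\ 2\mu+\lambda-a\} \ , \qquad
  n_3 := \min\{3\mu-a,\ 3\mu-\lambda-g\} \ .
  $$
  We show that $C_i$ is suitable for the Local Lemma if $c_i$ is somewhat
  larger than $n_i-b$, and that this is the case for some $i$.

  \begin{lemma}\label{loads}
    Let $u$ be a late literal and $i \in \{1,2,3\}$. The numbers
    $2^{b-n_i}$, summed over all surviving clauses $C$ with $u \in C_i$,
    give at most $4k^4$.
  \end{lemma}

  \begin{proof}
    If $u \in C_1$, then $2^{n_1} \geq \occ(u) > 2^\lambda$. So the case
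    $i=1$ follows from (\ref{first}).

    For $i=3$, we have $2^{b-n_3} \leq 2^{a+b-3\mu} +
    2^{b+g-(3\mu-\lambda)}$. Since $\max\{\occ(u),2^{2\mu}\} \leq
    2^{3\mu-\lambda}$, the claim follows from (\ref{second}) and
    (\ref{third}).

    Let $i=2$. If $\occ(u) \leq 2^{2\mu}$, use $n_2 \geq 2\mu-g$ and
    (\ref{third}). Otherwise $u$ is the positive literal of a flexible
    variable $x$. If $x$ is alarmed, the sum is empty, so assume it is
    not. From $n_2 \geq 2\mu+\lambda-a$ we get $2^{b-n_2} \leq
    W(C)\,2^{-2\mu-\lambda}$. From $n_2 \geq 2\mu-\lambda$ and
    (\ref{single}) we get $2^{b-n_2} \leq
    k^4\,2^{3\lambda}\,2^{-2\mu-\lambda}$. Therefore
    $$
    2^{b-n_2} \leq k^4\,2^{-2\mu-\lambda}\min\{W(C),\,2^{3\lambda}\} \ .
    $$
    As $x$ does not satisfy (\ref{alarm}), these numbers sum to at most
    $k^4$.
  \end{proof}

  \begin{lemma}\label{choice}
    For every surviving clause $C$ there is an $i$ with $c_i \geq
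    n_i-b+\frac{k}{1000}$. For this $i$, the clause $C_i$ is not empty.
  \end{lemma}

  \begin{proof}
    Write the two costs of a biased variable as $\log\frac{16}{7} =
    \frac{1}{1-\beta}$ and $\log\frac{16}{9} = \frac{1}{1+\gamma}$. Then
    $0.1615<\beta<0.1616$ and $0.2047<\gamma<0.2048$. We have
    \begin{equation}\label{size}
      k = (1-\beta)(a+b+c_3) + \beta(b+c_2) + \gamma(b+c_1) \ ,
    \end{equation}
    because every literal of $C$ contributes exactly $1$ to the
    right-hand side. Indeed, the cost of a biased positive literal is
    counted with coefficient $1-\beta$, that of an unbiased literal with
    coefficient $1$, and that of a biased negative literal with
    coefficient $1+\gamma$.

    Let $h := \max\{0,\lambda+g-a\}$. Then $n_2 = 2\mu-g+h$ and $a+n_3 =
    3\mu-h$, so
    $$
    (1-\beta)(a+n_3)+\beta n_2+\gamma n_1 =
    (3-\beta)\mu-(1-2\beta)h+\gamma\kappa-\beta g \ .
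    $$
    We claim that $\gamma\kappa-\beta g \leq \gamma\lambda$. This is an
    equality if $C_1$ is empty. Otherwise $g=\kappa-\mu+\lambda$, and
    since $\gamma>\beta$ and $\kappa \leq \mu$, the left-hand side is at
    most $\gamma\mu-\beta\lambda$. The claim now follows from $0.44\gamma
    < 0.56\beta$. As $\mu<0.33812k$, we conclude that
    $$
    (1-\beta)(a+n_3)+\beta n_2+\gamma n_1 \leq (3-\beta+0.56\gamma)\mu
    < 2.9532\,\mu < 0.9986\,k \ .
    $$
    Subtracting this from (\ref{size}) gives
    $$
    (1-\beta)(b+c_3-n_3)+\beta(b+c_2-n_2)+\gamma(b+c_1-n_1) > 0.0014\,k\ .
    $$
    The three coefficients are positive and sum to $1+\gamma<1.4$, which
    proves the first statement.

    For the second, note that $n_1,n_2 \geq \lambda$ and $n_3 \geq
    \min\{3\mu-a,\lambda\}$. By (\ref{single}), $n_i-b \geq -4\log k$ for
    all $i$. Hence the chosen $c_i$ is positive.
  \end{proof}

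  Replace every surviving clause by a truncation $C_i$ as in
  Lemma~\ref{choice}. It is violated with probability $2^{-c_i} \leq
  2^{b-n_i}\,2^{-k/1000}$. By Lemma~\ref{loads}, for every late variable
  the violation probabilities of the truncated clauses containing it sum
  to at most
  $$
  2 \cdot 3 \cdot 4k^4 \cdot 2^{-k/1000} \leq \frac{1}{8k} \ .
  $$
  By Corollary~\ref{lll}, some assignment of the late variables satisfies
  all truncated clauses. Together with the outcome of the first round, it
  satisfies $F$.
\end{proof}

\section{Conclusion}

It is worth looking back at how the second round escapes the obstacle of
Section~\ref{attempt}. A fixed bias helps the frequent literal of a
variable and harms the rare one, and the clause described there contains
literals of both kinds in just the right amounts. An alarm biases $x$
only when the first round has left too much weight on the literal $x$.
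The literal $\bar{x}$ still suffers. But alarms are exponentially
unlikely, and by (\ref{third}) the clauses that suffer are rare enough to
make up for the loss. Theorem~\ref{threshold} shows that no such
adaptivity can help to first order when all variables obey the same two
bounds.

Let $vc(k)$ be the minimum of $\max_x \occ(x)\cdot\occ(\bar{x})$ over all
unsatisfiable $k$-CNF formulas.

\begin{quotation}
  {\em Question:} Does $\sqrt[k]{vc(k)}$ converge, and if so, to what?
\end{quotation}

Our lower bound uses only two rounds and one nontrivial bias, so we
expect the truth to be closer to $2.21$ than to $2.02$. For separate
bounds on the two signs, what remains is the analogue of the precise
result of~\cite{GST}.

\begin{quotation}
  {\em Question:} Can the polynomial factors in Theorem~\ref{finite} be
  determined?
\end{quotation}

The table compares the bounds of~\cite{SZ} with those proved here.
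Polynomial factors are ignored, and $1<a<\sqrt{2}$.

\begin{table}[htbp]
  \centering
  \begin{tabular}{lll}
    parameter & previous range & this paper\\\hline
    conflicts caused by a variable & $2^k$ to $3.01^k$ &
    $2.02^k$ to $2.21^k$\\
    critical $b$ for $(k,b^k,a^k)$-formulas &
    $a^2/\sqrt{a^2-1}$ to $a/(a-1)$ & root of $\Phi(b,a)=1$\\
    critical $b$ for $(k,b^k,2^{k/2})$-formulas & $2$ to $2+\sqrt{2}$ &
    $2$
  \end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Beck} J.~Beck. An algorithmic approach to the Lov\'asz local
  lemma.~I. {\em Random Structures Algorithms} 2, 1991.

\bibitem{Erdos} P.~Erd\H{o}s. On a combinatorial problem.~II. {\em Acta
    Math. Acad. Sci. Hungar.} 15, 1964.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on
  3-chromatic hypergraphs and some related questions. In {\em Infinite
    and Finite Sets}, 1975.

\bibitem{Gebauer} H.~Gebauer. Disproof of the Neighborhood Conjecture
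  with implications to SAT. {\em Combinatorica} 32, 2012.

\bibitem{GST} H.~Gebauer, T.~Szab\'o, and G.~Tardos. The Local Lemma is
  asymptotically tight for SAT. {\em J.~ACM} 63, 2016.

\bibitem{HS} D.~G. Harris and A.~Srinivasan. The Moser--Tardos framework
  with partial resampling. {\em J.~ACM} 66, 2019.

\bibitem{KST} J.~Kratochv\'il, P.~Savick\'y, and Z.~Tuza. One more
  occurrence of variables makes satisfiability jump from trivial to
  NP-complete. {\em SIAM J. Comput.} 22, 1993.

\bibitem{Scheder} D.~Scheder. Unsatisfiable CNF formulas contain many
  conflicts. In {\em Proc. ISAAC}, 2013.

\bibitem{SZsat} D.~Scheder and P.~Zumstein. How many conflicts does it
  need to be unsatisfiable? In {\em Proc. SAT}, 2008.

\bibitem{SZ} D.~Scheder and P.~Zumstein. Unsatisfiable CNF formulas need
  many conflicts. arXiv:0806.1148.

\bibitem{Tovey} C.~A. Tovey. A simplified NP-complete satisfiability
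  problem. {\em Discrete Appl. Math.} 8, 1984.

\bibitem{ZPS} T.~Zhang, T.~Peitl, and S.~Szeider. Small unsatisfiable
  $k$-CNFs with bounded literal occurrence. In {\em Proc. SAT}, 2024.
  arXiv:2405.16149.

\bibitem{LA} A proof of the linear arboricity conjecture for graphs with
  large constant maximum degree. Preprint, arXiv:2612.40224.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{calculus}}

Let $z \geq 1$ and $w := 2^{-z} \leq \frac12$. The first two derivatives
of $z^*$ with respect to $z$ are $-w/(1-w)$ and $(\ln 2)\,w/(1-w)^2$.
Hence
$$
\psi''(z) = \frac{w\,\big(2w+\ln(1-w)\big)}{(1-w)^2\,(z^*)^3} \geq 0 \ ,
$$
so $\psi$ is convex on $[1,\infty)$. Its right derivative at $1$ is $1$.
Therefore $1/z+1/z^*$ is convex on $[1,\infty)$, with value $2$ and
derivative $0$ at $z=1$. This proves (i) for $z \geq 1$. The case $z<1$
follows by exchanging $z$ and $z^*$.

For (ii), let $J(Z) := 1+\int_0^Z \psi(z)\,dz$. Define $z_0$ by $z_0^* =
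\frac12\log 2.21$, and let $z_1 := (1+z_0)/2$. Direct evaluation gives
$$
z_0^* > 0.57202 \ , \qquad 1.61119 < z_0 < 1.61120 \ , \qquad
z_1^* < 0.74796 \ .
$$
As $\psi$ is convex on $[1,z_0]$, the midpoint rule bounds its integral
from below. Thus
$$
J(z_0) \geq 2+\frac{z_0-1}{z_1^*} > 2.8171 > 2.8167 > \frac{z_0}{z_0^*}
= z_0\,\psi(z_0) \ .
$$
Since $\psi$ is nondecreasing, $J$ is convex, and for all $Z \geq 0$ we
obtain
$$
J(Z) \geq J(z_0)+\psi(z_0)(Z-z_0) > \psi(z_0)\,Z \ .
$$
The ratio $J(Z)/Z$ tends to infinity both for $Z \to 0$ and for $Z \to
\infty$. It therefore attains a minimum $c$, and $c > \psi(z_0) = 2/\log
2.21$. \qed

\end{document}
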